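\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,hyperref}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\pb}{\bar p}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Allocating Resources When the Technology of Misrepresentation Is Private}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal allocates $k$ items among $n$ agents using signals that the agents can inflate at a cost. Each agent privately knows his merit and his entire cost function, which may be convex, concave or neither. For every distribution of cost functions with bounded elasticity, we determine the loss of the optimal mechanism relative to the first best, up to constant factors and a term of order $1/n$. A contest that adds uniform noise to the signals and ranks them attains this loss. Communication, coordinated signal requests and costly audits improve on it by at most a constant factor. We use the result to address a question of Li and Qiu (2026): does randomization remain optimal under other misrepresentation technologies? With scarce items it does, whenever lying is costly. For smooth costs we find the exact asymptotic optimum, a lottery whose tickets follow a Beta distribution function. With proportional supply, randomization lowers the order of the loss if and only if the agents' capacities to lie satisfy a Lindeberg condition.
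\end{abstract}

\noindent{\small\textbf{\textit{JEL---}} D47, D61, D82}

\section{Introduction}\label{sec:intro}

Grants, contracts, university places and housing units are awarded on evidence that applicants can embellish. Applicants differ in how they do so. One can pad a file slightly at almost no cost but could never sustain a large fiction. Another finds the first lie hard and later ones easy. A third has a consultant who can fabricate anything. The agency observes neither merit nor these opportunities. How much must it lose to misrepresentation, and which rule keeps the loss small?

\citet{LQ26} solve this problem when all agents have the same, publicly known, linear cost of inflation. They find that in large markets the principal should randomize among the agents near the margin of selection. They close with two questions. The first is whether randomization remains optimal under different misrepresentation technologies. The second is how oversight interacts with the incentive to misrepresent.

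We study both questions in a model where an agent's cost function is part of his private information. We bound the elasticity of costs but assume no functional form, no convexity and no ordering of the technologies. Types are therefore infinite dimensional, and single crossing fails. The principal may communicate with the agents, request random signals that depend on everyone's reports, and pay for audits.

Our main result, Theorem~\ref{thm:main}, is that one number determines the optimal loss up to constants. Consider a rule under which the chance of winning rises linearly over a window of signals of width $w$. Let $R(w)$ be the population average of the largest lie that could pay for itself under this rule. Let $w^*$ be the width at which
\[
w=\sqrt{R(w)}.
\]
The optimal loss per item is of order $\min\{w^*,(n/k)(w^*)^2\}$. It is attained, in every equilibrium, by capping the signals, adding uniform noise and selecting the top $k$. We call this the \emph{square-root law}. For example, with a common convex cost $C$ and scarce items, the loss is of order $\sqrt{C^{-1}(k/n)}$. This is the square root of the largest lie an agent would tell for an equal share of the supply.

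The difficult half of the theorem is that no mechanism does better. A principal might hope to screen on technology, by demanding signals that are cheap for some cost functions and prohibitive for others. We show that any mechanism with a small loss must offer a sizable chance of winning at signals that a deserving agent can produce \emph{without lying}. This offer is open to every technology. It reduces the screening problem to a family of one-dimensional problems, one for each cost function.

We then turn to the two kinds of large market in \citet{LQ26}. When items are scarce, the answer to their first question is yes for every distribution in our class under which lying is costly. The optimal loss vanishes, the ranking contest loses a constant, and every mechanism with a small loss awards most items to agents who were unlikely to win (Theorem~\ref{thm:scarce}). If costs behave like $e^p$ for small lies $e$, with $p>1$, we obtain the exact constant and the unique limiting allocation. The principal should hold a lottery in which an agent's tickets are a Beta$(p,p)$ distribution function of his signal (Theorem~\ref{thm:beta}). When supply is proportional to the population, the answer depends on the technologies. Randomization lowers the order of the loss exactly when the average capacity to lie is not driven by a few extreme manipulators (Theorem~\ref{thm:large}).

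On the second question, the theorem separates two forms of oversight. Making lies more costly lowers the loss at a rate that we compute. Auditing at a fixed price, with denial of the item as the only penalty, changes the loss by at most a constant factor.

\subsection{Related Work}

Our objective and our two market regimes come from \citet{LQ26}. Their companion paper \citep{LQ23} gives conditions under which coordinating the agents' signals has no value. It relies on one-dimensional types and single crossing, which we do not have. \citet{PRS22,PRS23,PRS24} study tests and allocation rules under costly falsification. They characterize optimal falsification-proof rules and solve single-agent problems with concave or quadratic costs. We use their observation that obedience to a signal request amounts to a participation constraint \citep{PRS24}.

Private gaming ability is central to \citet{FK19}. \citet{FK22} and \citet{Ball25} study design in such models with linear rules. The closest work with nonlinear rules is \citet{QY26}, where agents share a convex cost function and differ in a private scale parameter. They show that a simple mechanism is asymptotically optimal as this parameter becomes very dispersed and reports lose their value. Our main bound is not asymptotic, and the shape of the cost is private as well. Comparing mechanisms by their distance from the first best has a precedent in \citet{FII26}.

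The mechanisms we use are familiar. Noisy ranking goes back to \citet{LR81} and proportional lotteries to \citet{Tullock80}. \citet{BG20} show that randomness and noise can help against manipulation, and \citet{LGB22} study randomized rewards in rankings. \citet{GFS26} bound the regret of lotteries under an exogenous smoothness requirement. \citet{FK26} show that large signaling tournaments dissipate all surplus, and \citet{HR08} prove approximation guarantees for lotteries under money burning. What we add is a matching lower bound over all mechanisms, for arbitrary private technologies.

Finally, our audits are those of \citet{BDL14}. See also \citet{MZ17}, where limited penalties lead to shortlists and lotteries, and \citet{PU22}, who combine verification with money burning.

\section{Model}\label{sec:model}

A principal has $k\ge1$ identical items for $n\ge 2k$ agents. Write $\rho=k/n$. Each agent has a private type $t=(\theta,C)$, where $\theta\in[0,1]$ is his \emph{merit} and $C:\mathbb R_+\to\mathbb R_+$ is his \emph{technology}. He can produce any signal $s\ge0$ at cost $C(s-\theta)$, where $C(e)=0$ for $e\le0$. An item is worth $1$ to him.

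\begin{assumption}[bounded elasticity]\label{a:elas}
There is $\pb\ge1$ such that every technology is continuous and satisfies
\[
\lambda^{1/\pb}\,C(e)\le C(\lambda e)\le\lambda^{\pb}\,C(e)\qquad\text{for all }e\ge0,\ \lambda\ge1 .
\]
\end{assumption}

This allows any positive combination of powers with exponents in $[1/\pb,\pb]$, and it does not restrict the level of costs. It also allows $C\equiv0$, an agent who lies for free. Every other technology is strictly increasing and unbounded.

\paragraph{Symmetric environment.}
Types are i.i.d. The technology has an arbitrary Borel distribution $G$, for the topology of locally uniform convergence. Given $C$, merit has a density with values in $[1/\beta,\beta]$, so merit and technology may be dependent. Let $F$ be the marginal distribution of merit, and define the cutoff $\theta_c$ by $1-F(\theta_c)=\rho$.

\paragraph{Mechanisms.}
The principal commits to a game with three stages. First, she and the agents exchange costless messages under any protocol. Second, each agent produces one signal, simultaneously with the others. Third, she may audit agents one after another, and then she allocates at most $k$ items. An audit reveals the agent's type and costs $\kappa\in(0,\infty]$, where $\kappa=\infty$ means that audits are unavailable. There are no transfers.

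We consider Bayesian equilibria in which every type best responds. A \emph{contest} is a mechanism with no messages and no audits. In the contests below a signal less than $\theta$ is weakly dominated, and we consider only equilibria in which such signals are not used.

Fix $\alpha\in(0,1)$. The principal's payoff is $\alpha$ times the total merit of the winners, plus $1-\alpha$ times the total utility of the agents, minus audit costs. In the \emph{first best}, the $k$ agents of highest merit win and no cost is incurred. The \emph{loss} $L$ of an equilibrium is the expected shortfall from the first best, divided by $k$. Let $L^*$ be the infimum of $L$ over all mechanisms and equilibria.

\paragraph{Interim approach.}
Fix an equilibrium and pick an agent uniformly at random. Let $S$ be his signal, $X$ the indicator that he wins, and $Y$ the indicator that he wins without being audited. Write $\E_t$ for the expectation given that his type is $t=(\theta,C)$, and let $a(t)$ be his probability of being audited. Put
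\[
Q(t)=\E_tX,\qquad W(t)=\E_tC(S-\theta),\qquad U=Q-W,\qquad V=W+a .
\]
Thus $\E Q\le\rho$ and $\E_tY\ge Q(t)-a(t)$.

Unless stated otherwise, $c$ and $K$ denote positive constants that depend only on $(\alpha,\beta,\pb,\kappa)$ and may change from line to line. The symbol $\asymp$ means equality up to such factors.

\section{Optimal Mechanism}\label{sec:optimal}

We first record the incentive constraints that hold in every mechanism. We then describe a simple contest and show that it attains the optimal loss up to constants.

\subsection{Incentive compatibility}

An agent can imitate the messages of type $t$, work out the signal that $t$ would produce, and then decide whether to produce it. Accordingly, define
\begin{align*}
u(\theta,C)&=\sup_{t,B}\ \E_t\big[(Y-C(S-\theta))\,\one\{S\in B\}\big],\\
m(z)&=\sup_t\ \E_t\big[Y\,\one\{S\le z\}\big],
\end{align*}
where $B$ ranges over bounded Borel sets. We call $m(z)$ the \emph{free option} at $z$. An agent of merit $z$ can secure this chance of winning without lying, whatever his technology.

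\begin{lemma}\label{lem:ic}
The function $u$ is nondecreasing in $\theta$, and $0\le u\le U\le Q$. For every type $t=(\theta,C)$:
\begin{enumerate}[(a)]
\item $u(t)\ge m(z)-C(z-\theta)$ for all $z$;
\item $\E_t[Y\one\{S>z\}]\le u(\theta',C)+\big(\frac{z-\theta'}{z-\theta}\big)^{\pb}\,W(t)$ whenever $0\le\theta'\le\theta<z$;
\item $Q(t)\le u(\theta-\delta,C)+2^{\pb}\big(V(t)+C(\delta)\big)$ for $0\le\delta\le\theta$.
\end{enumerate}
\end{lemma}

Part (b) carries the main idea. If an agent wins by telling a long lie that costs him little, then agents well below him with the same technology can tell it too.

\subsection{Noisy ranking}

The \emph{noisy ranking contest} with noise $\sigma>0$ gives agent $i$ the score $\min\{s_i,1\}+Z_i$, where the $Z_i$ are independent and uniform on $[0,\sigma]$. The $k$ highest scores win.\footnote{An equilibrium exists by Theorem~1 of \citet{MW85}. That theorem applies to games with independent types in Polish spaces, compact action spaces, and bounded payoffs that are equicontinuous in actions on sets of types of probability arbitrarily close to one. Here we take actions in $[0,1]$, let the signal be the larger of the action and $\theta$, and truncate costs at $2$. Equicontinuity follows because $G$ is tight. The same argument applies to the lottery in Section~\ref{sec:scarce}.}

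To choose the noise, think of a ramp along which the chance of winning rises from $0$ to $h$ over a window of width $w\in(0,1]$. Supply limits the height to the order of
\[
h(w)=\min\{1,\rho/w\}.
\]
A lie of size $e$ then gains at most $h(w)\min\{e/w,1\}$. Define
\[
r_C(w)=\max\big\{e\in[0,1]:C(e)\le h(w)\min\{e/w,1\}\big\},\qquad R(w)=\E\,r_C(w).
\]
Both functions are nonincreasing in $w$. Per agent, the ramp causes misallocation of order $h(w)w^2$ and waste of order at most $h(w)R(w)$. Balancing the two leads to
\[
w^*=\inf\{w\in(0,1]:R(w)\le w^2\},\qquad \Lambda=\min\{w^*,(w^*)^2/\rho\}.
\]

\subsection{Optimal Loss}

\begin{theorem}[square-root law]\label{thm:main}
For all $n\ge2k$ and every distribution of technologies,
\[
c\,\Lambda-\frac{\beta}{2n}\ \le\ L^*\ \le\ K\Lambda .
\]
Moreover, for any $w\in(0,1]$, every equilibrium of the noisy ranking contest with $\sigma=(2\beta)^{\pb}w/h(w)$ has
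\begin{equation}\label{eq:upper}
L\le K\,\frac{h(w)}{\rho}\big(w^2+R(w)\big).
\end{equation}
\end{theorem}

The constants do not depend on $n$, $k$ or $G$. Taking $w=\min\{1,2w^*\}$ in \eqref{eq:upper} gives the upper bound on $L^*$; if $w^*=0$, let $w\downarrow0$. So the principal needs to know a single statistic of the technologies, and only roughly. The additive term cannot be removed, since a common linear cost that is steep enough makes the first best attainable.\footnote{Some restriction like Assumption~\ref{a:elas} is also needed. If every agent has $C(e)=(e-\frac12)^+$, then $R\ge\frac12$. Yet the principal can subtract $\frac12$ from all signals and face a linear cost, with a loss of order $\sqrt\rho$.}

Suppose, for instance, that all agents share a convex cost $C$. Then $r_C(w)\le w^2$ if $C(w^2)>w\,h(w)$, and $r_C(w)>w^2$ if the reverse inequality holds and $w<1$. Hence an interior $w^*$ solves $C(w^2)=\min\{w,\rho\}$. For $C(e)=\eta e^p$ with $p\ge1$ and $\eta\ge\rho$, this gives
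\[
\Lambda=
\begin{cases}
(\rho/\eta)^{1/(2p)}&\text{if }\eta\le\rho^{1-2p},\\[2pt]
\eta^{-2/(2p-1)}/\rho&\text{otherwise.}
\end{cases}
\]
If $\eta$ measures the strength of oversight, this is the rate at which oversight reduces the loss. Audits behave differently, because the lower bound allows them and the contest does not use them.

\begin{corollary}
The optimal loss without audits is at most $K(L^*+1/n)$, where $L^*$ is the optimal loss when audits cost $\kappa$.
\end{corollary}

Appendix~\ref{app:main} proves Theorem~\ref{thm:main}. The lower bound has three steps. Suppose that the loss per agent is at most of order $h(w)w^2$. First, Lemma~\ref{lem:ic}(b) implies that the items cannot be awarded mainly for long lies. So the free option reaches the order of $h(w)$ within distance $O(w)$ of the cutoff. Second, the free option must be small below the cutoff, since anyone can take it. Third, fix a technology and move down in merit. Utility starts at the order of $h(w)$, and either it stays high, which is misallocation, or it falls. A slow fall requires long lies, and a fast fall must be enforced by waste or audits. In each case the technology contributes at least $c\,h(w)\,r_C(Kw)$ to the loss. Averaging over technologies gives $w^*\le Kw$.

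\section{Large Contests}\label{sec:large}

We now compare the optimum with the \emph{ranking contest}, in which the $k$ highest signals win and ties are broken uniformly. For $k=1$ this is the winner-takes-all contest. Define the \emph{reach} of a technology, and its mean, by
\[
\bar r_C=\max\{e\in[0,1]:C(e)\le1\},\qquad \bar R=\E\,\bar r_C>0 .
\]

\begin{proposition}\label{prop:rank}
There is $K$ such that, if $\bar R\ge K\sqrt k/n$, every symmetric equilibrium of the ranking contest has $L\asymp\min\{1,\bar R/\rho\}$.
\end{proposition}

\subsection{Scarce Resources}\label{sec:scarce}

\begin{theorem}[randomization for every technology]\label{thm:scarce}
Fix $G$ with $C\not\equiv0$ almost surely, and let $\rho\to0$.
\begin{enumerate}[(1)]
\item $L^*\to0$, and noisy ranking contests attain this limit.
\item Any mechanism with $L\le c$ gives fewer than $k/2$ items, in expectation, to types with $Q>K(\rho/\bar R)^{1/(1+\pb)}$.
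\item For small $\rho$, every symmetric equilibrium of the ranking contest has $L\ge c$. So does every mechanism that always selects the $k$ agents of highest merit.
\end{enumerate}
\end{theorem}

How fast the loss vanishes depends on both the curvature of costs and the tail of gaming ability.

\begin{corollary}\label{cor:rates}
Let $C(e)=e^p/\gamma$ with $p>0$ and $\Pr[\gamma>y]=y^{-\nu}$ for $y\ge1$, where $\nu>0$ and $1/\nu\notin\{p,p-1\}$. As $\rho\to0$, with constants that may also depend on $p$ and $\nu$,
\[
L^*\asymp\rho^{\tau},\qquad \tau=\min\Big\{\frac1{2p},\ \frac{\nu}{1+\nu+\nu p},\ \frac{\nu}{2+\nu}\Big\}.
\]
\end{corollary}

The three terms correspond to three sources of loss: small lies by typical agents, lies that span the window, and lies that span the whole range of merit.

For smooth costs we can identify the constant and the allocation.

\begin{assumption}[smooth costs]\label{a:smooth}
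Merit is independent of technology, and its density $f$ is continuous at $1$. Technologies are continuously differentiable. There are $p>1$ and numbers $\gamma=\gamma(C)$, bounded away from $0$ and $\infty$, such that $\gamma\,C'(e)/e^{p-1}\to1$ as $e\downarrow0$, uniformly in $C$.
\end{assumption}

The leading case is $p=2$, where $1/\gamma$ is the curvature of the cost at zero. Away from zero, the technologies are still restricted only by differentiability and Assumption~\ref{a:elas}. With $\mathrm B$ the Beta function, define
\[
\Gamma=\E\,\gamma^{1/(p-1)},\qquad A=\frac{\alpha(p-1)}{2(1-\alpha)\Gamma},\qquad
\omega=\Big(\frac{2\rho}{f(1)\,\mathrm B(p,p)\,A^{p-1}}\Big)^{1/(2p)} .
\]
Let $\xi$ be the distribution function of the Beta$(p,p)$ law rescaled to $[1-\omega,1]$. In the \emph{Beta lottery}, a signal $s$ earns $\xi(s)$ tickets, and agent $i$ wins with probability $k\xi(s_i)/\max\{k,\sum_j\xi(s_j)\}$.

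\begin{theorem}[exact asymptotic optimum]\label{thm:beta}
Suppose Assumption~\ref{a:smooth} holds and there are no audits. Fix the type distribution and let $\rho\to0$. Then
\[
L^*=(1+o(1))\,\frac{\alpha p}{2p+1}\,\omega ,
\]
and every equilibrium of the Beta lottery attains this value. Any sequence of mechanisms that attains it satisfies $\E\,|Q-H\xi(\theta)|=o(\rho)$, where $H=2\rho/(f(1)\omega)$.
\end{theorem}

So in the limit the principal does not screen on technology at all, and only the moment $\Gamma$ matters. For $p=2$ the tickets are $3z^2-2z^3$, where $z$ is the relative position of the signal in the window. As $p\downarrow1$ the Beta law becomes uniform, which is the linear schedule on the no-effort interval of \citet{LQ26}. Their finding that optimal randomization eliminates effort does not carry over to smooth costs. The Beta lottery induces small lies throughout the window, and these account for the share $(p-1)/(2p)$ of its loss.

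\subsection{Large-Scale Economy}

Now hold $\rho$ fixed. Consider a sequence of markets in which $n$ and $G$ vary, while $(\alpha,\beta,\pb,\kappa)$ stay fixed. We assume $n\bar R^2\to\infty$, so that sampling noise alone does not blunt the incentive to lie. Let $L^{\rm rank}$ be the loss in a symmetric equilibrium of the ranking contest.

\begin{theorem}\label{thm:large}
Along such a sequence, $L^*/L^{\rm rank}\to0$ if and only if
\begin{equation}\label{eq:lind}
\frac1{\bar R}\,\E\Big[\bar r_C\,\one\big\{\bar r_C\ge\epsilon\sqrt{\bar R}\big\}\Big]\to0\qquad\text{for every }\epsilon>0 .
\end{equation}
\end{theorem}

This is Lindeberg's condition. A lottery that improves on ranking must have a window narrower than $\sqrt{\bar R}$. It deters the agents whose reach is small relative to the window, and it does not deter those who can jump across.

For example, let costs be $\eta e^p/\gamma$ and let oversight $\eta$ grow. If $\E\gamma^{1/p}<\infty$, then \eqref{eq:lind} holds by dominated convergence. Both losses vanish, but ranking becomes arbitrarily worse than the optimum. If $\gamma$ is Pareto with index below $1/p$, then $\bar R\asymp\Pr[\bar r_C=1]$, and ranking stays within a constant factor of the optimum.

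\section{Conclusions}

The cost of misrepresentation has a simple description even when each agent's means of lying are private and arbitrary in shape. One average determines the order of the optimal loss, and a noisy ranking attains it. Randomization is essential for scarce items. With proportional supply, it is essential exactly when extreme manipulators do not dominate the average reach.

Theorem~\ref{thm:main} leaves the constant factor undetermined, and we compute it only in the setting of Theorem~\ref{thm:beta}. In particular, when \eqref{eq:lind} fails we do not decide whether the gain from randomization is zero or a bounded fraction of the loss. Fines, and procedures that demand costly evidence in several rounds, lie outside our model and may lower the loss further.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The density bounds give $\rho/\beta\le1-\theta_c\le\beta\rho$ and $\theta_c\ge1/(2\beta)$. We write $\E_G$ for the expectation over technologies.

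\subsection{Proof of Lemma \ref{lem:ic}}

Let an agent of type $(\theta,C)$ follow the strategy of $t$ in the message stage. Let him produce $t$'s signal $S$ if $S\in B$, and signal $0$ otherwise. Types are independent. So on the event that $S\in B$ and $t$ would not be audited, the outcome is the same as for $t$. The deviation therefore earns at least $\E_t[(Y-C(S-\theta))\one\{S\in B\}]$. This holds for each agent and hence on average, so $u\le U$. Taking $B=\emptyset$ gives $u\ge0$.

As a supremum of continuous functions that are nondecreasing in $\theta$, $u$ is measurable and nondecreasing in $\theta$. By monotone convergence, unbounded sets $B$ may also be used when the expected cost is finite.

For (a), take $B=[0,z]$. For (b), take $B=(z,\infty)$. On this set $(S-\theta')/(S-\theta)\le(z-\theta')/(z-\theta)$, and Assumption~\ref{a:elas} applies. For (c), take $B=\mathbb R_+$ and use $C(e+\delta)\le C(2\max\{e,\delta\})\le2^{\pb}(C(e)+C(\delta))$. \qed

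\subsection{Accounting for the loss}

Define the \emph{error} of an equilibrium by
\[
\Err=\E\big[|\theta-\theta_c|\,|Q-\one\{\theta>\theta_c\}|\big]+(\rho-\E Q)+\E V .
\]
Its three terms measure misallocation, unallocated items, and resources spent.

\begin{lemma}\label{lem:account}
$\rho\,\big(L+\beta/(2n)\big)\ge\min\{\alpha,1-\alpha,\kappa\}\,\Err$.
\end{lemma}

\begin{proof}
Subtract the principal's payoff per agent from $\alpha\E[\theta\one\{\theta>\theta_c\}]+(1-\alpha)\rho$. The result is
\[
\alpha\,\E\big[|\theta-\theta_c|\,|Q-\one\{\theta>\theta_c\}|\big]+(\alpha\theta_c+1-\alpha)(\rho-\E Q)+(1-\alpha)\E W+\kappa\,\E a .
\]
It remains to compare this benchmark with the first best. Let $N(z)$ count the agents with merit above $z$. Then $n\E[\theta\one\{\theta>\theta_c\}]$ exceeds the expected sum of the $k$ highest merits by
\[
\int_0^1\big(\min\{\E N(z),k\}-\E\min\{N(z),k\}\big)\dd z .
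\]
The integrand is nonnegative and depends on $z$ only through $F(z)$. So the integral is at most $\beta$ times its value for uniform merit, which is $k(n-k)/(2n(n+1))\le k/(2n)$.
\end{proof}

\subsection{The lower bound}

In this subsection constants depend only on $(\beta,\pb)$. Put $K_1=64\beta^4$ and $h=h(w)$. Fix $w_1>0$ so small that
\[
w_1\big(1+(16\beta^2)^{\pb}\big)\le1/8\qquad\text{and}\qquad K_1w_1\le1/(32\beta).
\]

\begin{lemma}[free options]\label{lem:free}
Suppose $w\le w_1$ and $\Err\le hw^2$.
\begin{enumerate}[(i)]
\item If $w\ge\rho/(12\beta^2)$, then $\E\big[Y\one\{S\le1,\ \theta\ge1-28\beta^3w\}\big]\ge3\rho/4$.
\item If $w<\rho/(12\beta^2)$, then $z=\theta_c+12\beta w$ satisfies $z\le1$ and $m(z)\ge1/2$.
\end{enumerate}
In both cases there is $z\in[\theta_c,1]$ with $z\le\theta_c+K_1w$ and $m(z)\ge h/K_1$.
\end{lemma}

\begin{proof}
(i) Put $\lambda=16\beta^2$ and $\ell=28\beta^3w$. Then $\lambda\ell\le1$ and $\Err\le\rho w$. For $\theta\in[1-\ell,1)$, apply Lemma~\ref{lem:ic}(b) with $z=1$ and $\theta'=1-\lambda(1-\theta)$. Integrating and changing variables gives
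\[
\E\big[Y\one\{S>1,\ \theta\ge1-\ell\}\big]\le\frac{\beta^2}{\lambda}\,\E u+\lambda^{\pb}\,\E W\le\frac\rho{16}+\lambda^{\pb}\Err .
\]
Since $\ell\ge\beta\rho+16w$, merits below $1-\ell$ lie at least $16w$ below $\theta_c$. Hence $\E[Y\one\{\theta<1-\ell\}]\le\Err/(16w)\le\rho/16$. Finally, $\E Y\ge\E Q-\E a\ge\rho-\Err$. Together these give the lower bound $7\rho/8-(1+\lambda^{\pb})\rho w\ge3\rho/4$.

The left side of (i) is at most $\beta\ell\,m(1)$, so $m(1)\ge\rho/(K_1w)\ge h/K_1$. Also $1-\theta_c\le\beta\rho\le K_1w$. So $z=1$ satisfies the last claim.

(ii) Put $\ell=4\beta w$. Then $z=\theta_c+3\ell\le1$ and $\theta_c\ge2\ell$. For $\theta\in[\theta_c+\ell,\theta_c+2\ell]$, Lemma~\ref{lem:ic}(b) with $\theta'=\theta-3\ell$ gives
\[
1\le m(z)+\big(1-Q(\theta,C)\big)+Q(\theta-3\ell,C)+4^{\pb}\,V(\theta,C).
\]
Integrate against $\dd\theta\dd G$. The two middle terms are misallocations at distance at least $\ell$ from the cutoff, on opposite sides of it. Together they contribute at most $\beta\Err/\ell$. As $\Err\le w^2$, we get $\ell\le\ell\,m(z)+\beta w^2/\ell+4^{\pb}\beta w^2$. Hence $m(z)\ge1-1/16-4^{\pb-1}w\ge1/2$.
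\end{proof}

For each technology define
\[
J_C=\int_0^1V(\theta,C)\dd\theta+\int_0^{\theta_c}(\theta_c-\theta)\,Q(\theta,C)\dd\theta ,
\]
and note that $\E_GJ_C\le\beta\Err$.

\begin{lemma}[every technology contributes]\label{lem:row}
There are $c_1,K_2>0$ such that, if $w\le\min\{w_1,1/K_2\}$ and $\Err\le hw^2$, then $J_C\ge c_1\,h\,r_C(K_2w)$ for every $C$.
\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{lem:free}, and put $\mu=h/K_1$ and $\ell=8K_1w$. By the choice of $w_1$, we have $2\ell\le z\le\frac32\theta_c$. Fix $C$. For $y\in[0,z]$ write $u_y=u(z-y,C)$ and $V_y=V(z-y,C)$. The function $u_y$ is nonincreasing in $y$, and Lemma~\ref{lem:ic}(a) gives
\begin{equation}\label{eq:start}
u_y\ge\mu-C(y).
\end{equation}

\emph{Step 1: the free option is small below the cutoff.} Let $0\le\theta<\theta_c$. Every type with merit in $[\theta,\theta_c]$ has $Q\ge m(\theta)$, so $\Err\ge m(\theta)(\theta_c-\theta)^2/(2\beta)$. If $\ell/2\le y\le z$, the point $z-y/2$ lies at least $y/4$ below $\theta_c$. Therefore
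\begin{equation}\label{eq:mdecay}
m(z-y/2)\le32\beta hw^2/y^2 .
\end{equation}

\emph{Step 2: if $y_0\in[\ell,z]$ and $u_{y_0}\ge\mu/2$, then $J_C\ge c\mu y_0$.} Let $y\in[y_0/2,z/2]$. Apply Lemma~\ref{lem:ic}(b) to merit $z-y$, with threshold $z-y/2$ and $\theta'=z-2y$. This gives
\[
u_y-u_{2y}\le m(z-y/2)+3^{\pb}\,V_y .
\]
Integrate against $\dd y/y$ over $[y_0/2,z/2]$. The left side telescopes, and \eqref{eq:mdecay} bounds the first term on the right:
\[
\int_{y_0/2}^{y_0}u_y\frac{\dd y}y-\int_{z/2}^{z}u_y\frac{\dd y}y
\ \le\ \frac{64\beta hw^2}{y_0^2}+\frac{2\cdot3^{\pb}}{y_0}J_C
\ \le\ \frac\mu{64}+\frac{2\cdot3^{\pb}}{y_0}J_C .
\]
The first integral is at least $(\mu/2)\ln2$. In the second, $1/y\le4\beta$, and the merit $z-y$ lies at least $\theta_c/4\ge1/(8\beta)$ below the cutoff. So the second integral is at most $32\beta^2J_C$. Since $y_0\le1$, we obtain $\mu y_0/4\le(2\cdot3^{\pb}+32\beta^2)J_C$.

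\emph{Step 3: if $u_\ell<\mu/2$ and $\delta\le\ell$, then}
\begin{equation}\label{eq:short}
\mu\delta/2\le2^{\pb}J_C+(2^{\pb}+1)\,\ell\,C(\delta).
\end{equation}
By Lemma~\ref{lem:ic}(c), $u_y-u_{y+\delta}\le2^{\pb}(V_y+C(\delta))$. Integrate over $y\in[0,\ell]$. The left side becomes $\int_0^\delta u_y\dd y-\int_\ell^{\ell+\delta}u_y\dd y$. By \eqref{eq:start}, this is at least $\delta(\mu-C(\delta))-\delta\mu/2$, which proves \eqref{eq:short}.

\emph{Step 4.} Put $\lambda=(2K_1)^{\pb}$ and $K_2=16(2^{\pb}+1)K_1\lambda$. Let $r=r_C(K_2w)$ and $\delta=r/\lambda$, so that $\delta\le1/\lambda\le z$. By Assumption~\ref{a:elas} and $h(K_2w)\le h$,
\[
C(\delta)\le\frac{C(r)}{2K_1}\le\frac\mu2\min\Big\{1,\frac{\lambda\delta}{K_2w}\Big\}.
\]
If $\delta\ge\ell$, then $u_\delta\ge\mu/2$ by \eqref{eq:start}, and Step 2 applies with $y_0=\delta$. If $\delta<\ell$ and $u_\ell\ge\mu/2$, Step 2 applies with $y_0=\ell$. Otherwise \eqref{eq:short} holds, and its last term is at most $\mu\delta/4$ by the choice of $K_2$. In every case $J_C\ge c\mu\delta$, which is a constant multiple of $hr$.
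\end{proof}

Now let $K_3=\max\{K_2,\sqrt{\beta/c_1}\}$ and $w_2=\min\{w_1,1/K_3\}$. Suppose $w\le w_2$ and $\Err\le h(w)w^2$. Averaging Lemma~\ref{lem:row} over technologies gives
\[
R(K_3w)\le R(K_2w)\le\beta w^2/c_1\le(K_3w)^2,
\]
so $w^*\le K_3w$. If $w^*>0$, this conclusion is false for $w=w_2w^*/2$. For that $w$, therefore,
\[
\Err>\min\{w^2,\rho w\}\ge(w_2/2)^2\rho\Lambda .
\]
Lemma~\ref{lem:account} now gives the lower bound in Theorem~\ref{thm:main}. The bound is trivial if $w^*=0$.

\subsection{The upper bound}

Consider an equilibrium of the noisy ranking contest or of the ranking contest. Let $x_i(s)$ be agent $i$'s chance of winning with signal $s$. Let $x^0(s)$ be that chance against truthful rivals, and put $\bar x=\sup x^0$. These functions are nondecreasing. Also $x_i\le x^0$, because nobody understates. Let $L^0$ be the loss under truthful play. In the noisy contest we identify a signal above $1$ with $1$.

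\begin{lemma}\label{lem:gaming}
If agents with technology $C$ inflate by at most $d_C\in[0,\infty]$, then $L\le L^0+\beta\,\bar x\,\E\min\{1,d_C\}/\rho$.
\end{lemma}

\begin{proof}
Any nondecreasing $x$ with values in $[0,\bar x]$ satisfies
\[
\int_0^1\big(x(\theta+d)-x(\theta)\big)\dd\theta\le\bar x\min\{1,d\}.
\]
Agent $i$ pays at most $x_i(\theta+d_C)-x_i(\theta)$, since he could be truthful. So $\E W\le\beta\bar x\,\E\min\{1,d_C\}$. Next, $\E Q=\rho=\E x^0(\theta)$ and $Q\le x^0(\theta+d_C)$. Hence
\[
\E\big[\theta\,(x^0(\theta)-Q)\big]\le\E(x^0(\theta)-Q)^+=\E(Q-x^0(\theta))^+\le\beta\bar x\,\E\min\{1,d_C\}.\qedhere
\]
\end{proof}

Fix $w$. Put $h=h(w)$, $\lambda=(2\beta)^{\pb}$ and $\sigma=\lambda w/h$. In the noisy contest, $x_i$ and $x^0$ are Lipschitz with constant $1/\sigma$.

\emph{The height.} We claim that $\bar x\le2\beta h$. This is trivial if $w\le\rho$. Otherwise suppose that $\bar x>2\beta\rho/w$. On $[1-w,1]$ we then have $x^0\ge\bar x-\rho/w>\bar x/2$. So $\E x^0(\theta)\ge w\bar x/(2\beta)>\rho$, a contradiction.

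\emph{The lies.} An equilibrium lie $e$ satisfies $C(e)\le\min\{e/\sigma,2\beta h\}$. Hence
\[
C(e/\lambda)\le C(e)/(2\beta)\le h\min\{(e/\lambda)/w,\,1\},
\]
and so $e\le\lambda r_C(w)$. By Lemma~\ref{lem:gaming}, $L\le L^0+KhR(w)/\rho$. It remains to show that $L^0\le Khw^2/\rho$.

\emph{The case $w\le\rho$.} Let $\theta_{(k)}$ be the $k$th highest merit. Pair each winner outside the top $k$ with a loser inside it. The merits in a pair differ by at most $\sigma$, so each such winner has merit in $[\theta_{(k)}-\sigma,\theta_{(k)})$. The expected number of agents in this interval is at most
\[
\beta\sigma\,\E\big[(n-k)/F(\theta_{(k)})\big]=n\beta\sigma,
\]
because $F(\theta_{(k)})$ is Beta$(n-k+1,k)$. Thus $L^0\le\beta\sigma^2/\rho=Kw^2/\rho$.

\emph{The case $w>\rho$.} Let $T$ be the $k$th highest score, and put $y=\min\{1,1+\sigma-T\}$. Every winner has merit at least $1-y$. Let $\pi$ be the upper tail of the score distribution, evaluated at $T$. Then $\E\pi=k/(n+1)\le\rho$. A score is at least $T$ whenever $1-\theta\le y/2$ and $\sigma-Z\le y/2$. So
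\[
\pi\ge\frac y{2\beta}\min\Big\{1,\frac y{2\sigma}\Big\},\qquad\text{whence}\qquad y\le2\beta\pi+2\sqrt{\beta\sigma\pi}.
\]
By Jensen's inequality, $L^0\le\E y\le2\beta\rho+2\sqrt{\beta\sigma\rho}\le Kw$. This proves \eqref{eq:upper}. \qed

\section{Proofs of Proposition \ref{prop:rank}, Theorem \ref{thm:scarce} and Corollary \ref{cor:rates}}

Let $\zeta$ be Beta$(k,n-k)$, and put $\phi(\pi)=\Pr[\zeta>\pi]$. This is the chance of being among the top $k$ from upper quantile $\pi$. We have $\E\zeta=\rho$ and $\operatorname{Var}\zeta\le k/n^2$. The density of $\zeta$ is log-concave, so its mean residual life is nonincreasing. Hence
\begin{equation}\label{eq:nbu}
\int_\pi^1\phi=\E(\zeta-\pi)^+\le\rho\,\phi(\pi).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
No agent pays more than $1$. So Lemma~\ref{lem:gaming} with $L^0=0$ gives $L\le\beta\bar R/\rho$. Also $L\le1$.

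For the lower bound, note that the signal distribution has no atom. At an atom, a slightly higher signal would raise the chance of winning discontinuously. So the chance of winning $x(s)$ is continuous, and it equals $\phi$ at the upper quantile of $s$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Pr\big[x(S)\in[\tfrac18,\tfrac14)\big]\le6\sqrt k/n .
\end{equation}

If $\Err>h(w_1)w_1^2$, then $\Err\ge w_1^2\rho$. Suppose instead that $\Err\le h(w_1)w_1^2$. Then Lemma~\ref{lem:free} gives $x(1)\ge1/2$. This is immediate in case (ii), and it follows from \eqref{eq:nbu} in case (i). Let $s_1\le1$ be the least signal with $x(s_1)\ge1/4$, and fix $C$.

If $C(s_1)\le1/8$, agents of every merit have $Q\ge1/8$. Then $J_C\ge\theta_c^2/16\ge c\,\bar r_C$. Otherwise choose $e<s_1$ with $C(e)=1/8$. Assumption~\ref{a:elas} gives $e\ge8^{-\pb}\bar r_C$. An agent with merit in $[s_1-e,s_1-e/2]$ has utility at least $1/8$, so his signals satisfy $x(S)\ge1/8$. Either $x(S)<1/4$, or $S\ge s_1$ and he pays at least $C(e/2)\ge2^{-\pb}/8$. In both cases for $C$, therefore,
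\[
J_C+\int_0^1\Pr\big[x(S)\in[\tfrac18,\tfrac14)\mid\theta,C\big]\dd\theta\ \ge\ c\,\bar r_C .
\]
Averaging over $C$ and using \eqref{eq:cheb} gives $\Err+6\sqrt k/n\ge c\bar R$.

For $K$ large, we conclude that $\Err\ge c\min\{\rho,\bar R\}$. The hypothesis also gives $\min\{1,\bar R/\rho\}\ge K/n$. So the term $\beta/(2n)$ in Lemma~\ref{lem:account} can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scarce}]
(1) Fix $w$. As $\rho\to0$ we have $C(r_C(w))\le\rho/w\to0$. So $r_C(w)\to0$ almost surely, and $R(w)\to0$. Hence $w^*\to0$, and Theorem~\ref{thm:main} applies.

(2) For small $c$ and $\rho$, Lemma~\ref{lem:account} gives $\Err\le\rho w_1^2\le h(w_1)w_1^2$. Then Lemma~\ref{lem:free}(i) gives $\E[X-Y\one\{S\le1\}]\le\rho/4$. Suppose that $\E[Q\one\{Q>\pi\}]\ge\rho/2$ for some $\pi\in(0,1)$. Then
\[
\E\big[Y\one\{S\le1\}\one\{Q>\pi\}\big]\ge\tfrac12\,\E\big[Q\one\{Q>\pi\}\big],
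\]
so $m(1)\ge\pi/2$. By Assumption~\ref{a:elas} and Lemma~\ref{lem:ic}(a), every type with $1-\theta\le(\pi/4)^{\pb}\,\bar r_C$ has $Q\ge\pi/4$. Hence $\rho\ge(\pi/4)^{1+\pb}\bar R/\beta$. This is the claim, for any $K>4\beta$.

(3) The first statement follows from Proposition~\ref{prop:rank}, since $\sqrt k/n\le\rho$. If the top $k$ merits always win, then $Q=\phi(1-F(\theta))$. By \eqref{eq:nbu}, at least $k/2$ items go in expectation to types with $Q\ge1/2$. Now apply (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Let $w$ be a constant multiple of $\rho^\tau$. Since $\tau<1/(1+p)$, for small $\rho$ we have $h=\rho/w<w^p$. If $\gamma h\ge w^p$, then $r_C(w)=\min\{1,(\gamma h)^{1/p}\}$. Otherwise $r_C(w)=(\gamma h/w)^{1/(p-1)}$ if $p>1$, and $r_C(w)=0$ if $p\le1$. Integrating against the Pareto law gives
\[
R(w)\asymp\one\{p>1\}\,(h/w)^{1/(p-1)}+w\,(h/w^p)^\nu+h^\nu .
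\]
Divided by $w^2$, each term is a negative power of $w$. The three terms equal $w^2$ when $w$ is $\rho$ raised to the three exponents in the statement. For $p\le1$ the first exponent is not the minimum. So $\Lambda=w^*\asymp\rho^\tau$. As $1/n\le\rho=o(\rho^\tau)$, Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:beta}}

Constants here may depend on the type distribution. Put $y=1-\theta$ and $q=p/(p-1)$. Let $b(y)=[Ay(\omega-y)]^{p-1}$ on $[0,\omega]$, and $b=0$ elsewhere. Let $x^*(y)=\int_y^\omega b$. By the definition of $\omega$, $x^*(y)=H\xi(1-y)$ and $f(1)\int_0^\omega x^*=\rho$. The moments of the Beta law give
\begin{equation}\label{eq:moments}
f(1)\int_0^\omega y\,x^*\dd y=\frac{(p+1)\,\omega\rho}{2(2p+1)},\qquad
f(1)\,\frac{(1-\alpha)\Gamma}{p}\int_0^\omega b^q\dd y=\frac{(p-1)\,\alpha\omega\rho}{2(2p+1)} .
\end{equation}
The first best is $1-O(\rho)$ per item, and $\rho=o(\omega)$. So $L=\Delta/\rho+o(\omega)$, where
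\[
\Delta=(\rho-\E Q)+\alpha\,\E[yQ]+(1-\alpha)\,\E W .
\]

\paragraph{Upper bound.}
In the Beta lottery, the tickets of an agent's rivals total at least $\Sigma=\sum_{j\ne i}\xi(\theta_j)$. The mean of $\Sigma$ is $(1+o(1))k/H$, which is at least $c\sqrt n$. By Chernoff's bound, $\Sigma\ge(1-n^{-1/8})\E\Sigma$ except with probability $\exp(-cn^{1/4})$. Since $H\to0$ and $H,\omega\ge c/n$, it follows that
\[
\rho-\E Q=o(\omega\rho),\qquad \hat H:=\E\big[k/\max\{k,\Sigma\}\big]\le(1+o(1))H .
\]

An agent's chance of winning is zero without tickets, and it is $\hat H$-Lipschitz in his tickets. So an equilibrium lie $e>0$ has $C(e)\le\hat H$, and $e\to0$ uniformly. Lowering the signal slightly is unprofitable, so
\[
C'(e)\le\hat H\xi'(\theta+e)\le(1+o(1))\,b(y-e).
\]
By Assumption~\ref{a:smooth}, $e=O(\omega^2)$ and $C(e)\le(1+o(1))\gamma^{q-1}b(y-e)^q/p$. Also $Q\le\hat H\xi(\theta+e)$. After rescaling $y$ by $\omega$, the functions $b$ and $\xi$ have fixed, uniformly continuous shapes. Shifts of order $\omega^2$ are therefore negligible. So \eqref{eq:moments} gives $\Delta\le(1+o(1))\,\alpha\omega\rho\,p/(2p+1)$.

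\paragraph{Lower bound.}
Take any mechanism. We may assume that $\Delta=O(\omega\rho)$, and hence $\E W=O(\omega\rho)$. Put
\[
T_1=\tfrac12(\rho-\E Q)+\tfrac12\alpha\omega\,\E[Q\one\{y>\omega\}]\ge0 .
\]
Add and subtract $\alpha\omega\E Q/2$ in $\Delta$. On $y\le\omega$, replace $Q$ by $U$ and the density by $f(1)$. Each replacement changes $\Delta$ by $o(\omega\rho)$, so
\begin{equation}\label{eq:lagr}
\Delta\ge\frac{\alpha\omega\rho}2+T_1+f(1)\,\E_G\!\int_0^\omega\Big[\alpha\Big(y-\frac\omega2\Big)U+(1-\alpha)W\Big]\dd y-o(\omega\rho).
\end{equation}

\emph{Step 1: utility barely depends on technology.} By Assumption~\ref{a:smooth}, there are $e_1,K>0$ such that any two technologies satisfy $\tilde C\le KC$ on $[0,e_1]$, and $C(e_1)\ge1/K$. Let $(\theta,\tilde C)$ imitate $(\theta,C)$, producing the signal only when the lie is at most $e_1$. This shows that
\[
U(\theta,\tilde C)\ge U(\theta,C)-2K\,W(\theta,C).
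\]
The weight $\gamma^{q-1}/\Gamma$ is bounded and has mean one. So multiplying $U$ by this weight in \eqref{eq:lagr} changes the expression by $O(\omega\,\E W)=o(\omega\rho)$.

\emph{Step 2: slope requires waste.} Without audits, $U(\cdot,C)$ is nondecreasing. With $e=S-\theta$, imitation gives
\[
U(\theta,C)-U(\theta-\delta,C)\le\E_t[C(e+\delta)-C(e)] .
\]
Assumption~\ref{a:elas} implies $eC'(e)\le\pb\,C(e)$, and we have $W\le1$. So $U(\cdot,C)$ is Lipschitz. By dominated convergence, its derivative satisfies $U'\le\E_tC'(e)$ almost everywhere.

Lies above $\sqrt\omega$ contribute at most $\pb\,W/\sqrt\omega$ to this expectation. By Assumption~\ref{a:smooth} and Jensen's inequality, smaller lies contribute at most $(1+o(1))\gamma^{-1}(p\gamma W)^{1/q}$. Hence $v=(U'-\pb\,W/\sqrt\omega)^+$ satisfies
\begin{equation}\label{eq:v}
\gamma^{q-1}v^q/p\le(1+o(1))\,W,\qquad \E_G\!\int_0^\omega(U'-v)\dd y=o(\rho).
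\end{equation}

\emph{Step 3.} Integration by parts and the definition of $A$ give
\[
\alpha\int_0^\omega\Big(y-\frac\omega2\Big)U\dd y=-\frac\alpha2\int_0^\omega y(\omega-y)\,U'\dd y=-\frac{(1-\alpha)\Gamma}{p}\int_0^\omega q\,b^{q-1}U'\dd y .
\]
Let $D(v,b)=v^q-qb^{q-1}v+(q-1)b^q$, which is nonnegative by convexity. Put
\[
T_2=f(1)\,\frac{1-\alpha}p\,\E_G\Big[\gamma^{q-1}\int_0^\omega D(v,b)\dd y\Big].
\]
Substitute Step 1, \eqref{eq:v} and the identity above into \eqref{eq:lagr}. Using \eqref{eq:moments} and $q-1=1/(p-1)$, we obtain
\[
\Delta\ \ge\ \frac{\alpha\omega\rho}2-\frac{\alpha\omega\rho}{2(2p+1)}+T_1+T_2-o(\omega\rho)
\ =\ \frac{\alpha p\,\omega\rho}{2p+1}+T_1+T_2-o(\omega\rho).
\]
This proves the lower bound.

\paragraph{The limiting allocation.}
If the bound is attained, then $T_1+T_2=o(\omega\rho)$. From $T_1$ we get $\E[Q\one\{y>\omega\}]=o(\rho)$ and $f(1)\,\E_G\int_0^\omega U\dd y=(1+o(1))\rho$.

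For $b$ in a bounded set and any $\epsilon>0$, strict convexity gives $|v-b|\le\epsilon+K_\epsilon D(v,b)$. Apply this after rescaling $y$ by $\omega$ and the slopes by $H/\omega$. With \eqref{eq:v} and the bound on $T_2$, it gives $\E_G\int_0^\omega|U'-b|\dd y=o(H)$. So on $[0,\omega]$, the difference $U-x^*$ equals the nonnegative constant $U(1-\omega,C)$, up to a uniform error of mean $o(H)$. Since $f(1)\int_0^\omega x^*=\rho$, this constant also has mean $o(H)$. Together with $\E W=o(\rho)$, this yields $\E|Q-H\xi(\theta)|=o(\rho)$. \qed

\section{Proof of Theorem \ref{thm:large}}

Constants here may depend on $\rho$. By Proposition~\ref{prop:rank}, $L^{\rm rank}\asymp\bar R$. Also $\Lambda\asymp(w^*)^2$ and $1/n=o(\bar R)$. So by Theorem~\ref{thm:main}, $L^*/L^{\rm rank}\to0$ if and only if $w^*=o(\sqrt{\bar R})$. Equivalently, for each $\epsilon\in(0,\rho]$ we must eventually have
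\begin{equation}\label{eq:crit}
R\big(\epsilon\sqrt{\bar R}\big)\le\epsilon^2\bar R .
\end{equation}

Let $w\le\rho$, so that $h(w)=1$ and $r_C(w)\le\bar r_C$. If $\bar r_C\ge w$, then $r_C(w)=\bar r_C$. If $\bar r_C<w$ and $r=r_C(w)>0$, then
\[
1=C(\bar r_C)\le(\bar r_C/r)^{\pb}\,C(r)\le(\bar r_C/r)^{\pb}\,\bar r_C/w ,
\]
so $r\le\bar r_C(\bar r_C/w)^{1/\pb}$.

Write $\Psi(\epsilon)$ for the left side of \eqref{eq:lind}. For $0<\epsilon'<\epsilon\le\rho$, the two observations above give
\[
\Psi(\epsilon)\ \le\ \frac{R(\epsilon\sqrt{\bar R})}{\bar R}\ \le\ \Psi(\epsilon')+(\epsilon'/\epsilon)^{1/\pb}.
\]
If \eqref{eq:lind} holds, the right inequality with $\epsilon'$ small gives \eqref{eq:crit}. Conversely, suppose \eqref{eq:crit} holds. Then eventually $\Psi(\epsilon)\le\Psi(\epsilon')\le(\epsilon')^2$, for each $\epsilon'<\min\{\epsilon,\rho\}$. This is \eqref{eq:lind}. \qed

\end{document}
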